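# A short proof of the Eichinger–Lukić theorem on the Martin function of a Schrödinger spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger and Lukić proved that the essential spectrum of a half-line Schrödinger operator with uniformly locally integrable potential is an Akhiezer–Levin set, and that its Martin function has a two-term expansion at infinity. We give a short proof of the full theorem, together with their bound on the second coefficient. The proof uses one Riccati equation at negative energies and the maximum principle. It also extends the theorem to bounded potentials on $\mathbb R^d$.

## 1. Introduction

Let $V$ be a real function on $[0,\infty)$ with

$$
C:=\sup_{x\ge0}\int_x^{x+1}|V(t)|\,dt<\infty .
$$

Let $L=-d^2/dx^2+V$ on $L^2(0,\infty)$, with the Dirichlet condition at $0$. This operator is self-adjoint and bounded below. Put

$$
E=\sigma_{\rm ess}(L),\qquad \Omega=\mathbb C\setminus E,\qquad A=\liminf_{x\to\infty}\frac1x\int_0^xV(t)\,dt .
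$$

When $\Omega$ is Greenian, its *Martin function at $\infty$* is a positive harmonic function on $\Omega$ that is bounded on bounded sets and tends to $0$ at every Dirichlet-regular point of $E$. Since $E$ is bounded below, this function is unique up to a constant factor. This classical fact (see [B]) is part of the definition in [EL]; the appendix proves the case needed here. Square roots have nonnegative real part.

**Theorem 1** (Eichinger–Lukić [EL, Theorems 1.1 and 1.2]).

1. *The domain $\Omega$ is Greenian, and $\infty$ is a Dirichlet-regular boundary point.*
2. *The Akhiezer–Levin condition holds: the Martin function $M_E$ can be normalized so that $M_E(z)/\sqrt{-z}\to1$ as $z\to-\infty$.*
3. *There is a real number $a_E\le A$ such that, for every $\delta>0$,*

$$
M_E(z)=\operatorname{Re}\left(\sqrt{-z}+\frac{a_E}{2\sqrt{-z}}\right)+o\big(|z|^{-1/2}\big),
\qquad z\to\infty,\quad \arg z\in[\delta,2\pi-\delta].
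$$

### Previous work

Such expansions were known for periodic potentials [MO], and the spectrum was known to be non-polar for almost periodic potentials [JM]. Theorem 1 underlies the continuum version of Stahl–Totik regularity that Simon asked for in [S, Section 9].

The only proof I know is that of [EL]. It has four main ingredients:

- second-order asymptotics of Weyl functions at complex energies, uniform under translations of $V$, obtained from Volterra series and Weyl discs;
- subsequential limits of growth rates of Dirichlet solutions, continued through the gaps by counting zeros;
- the Martin integral representation and minimal thinness, for the Akhiezer–Levin condition;
- conformal maps onto comb domains, for regularity at $\infty$.

The Dirac analogue [EGL] also uses complex-energy asymptotics, subsequential limits and Martin theory.

### What is new

The proof in Sections 2–4 uses none of these four ingredients. We construct $M_E$ directly, as the least harmonic majorant of $\operatorname{Re}\sqrt{-z}$. The maximum principle bounds this majorant by the decay rate of a matrix element of the resolvent. That matrix element is holomorphic off the spectrum, so the gaps need no separate treatment. Only a one-sided bound on the rate is needed, and only at negative energies, where it comes from discarding a square in the Riccati equation. Finally, the difference between the majorant and $\operatorname{Re}\sqrt{-z}$ is a barrier at $\infty$.

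Because so little is required of the operator, we also obtain the following result, which appears to be new for $d\ge2$.

**Theorem 2.** *Let $V\in L^\infty(\mathbb R^d)$ be real. All conclusions of Theorem 1 hold for $E=\sigma_{\rm ess}(-\Delta+V)$, with $A=\operatorname{ess\,sup}V$.*

Several ideas are borrowed. Squeezing $M_E$ between $\operatorname{Re}\sqrt{-z}$ and an exponential rate, and then reading off $a_E$ from a Poisson integral, is due to [EL]. Averaging the Riccati equation is classical; see [JM]. The Phragmén–Lindelöf step follows [CS, Proposition 2.2]. Bounding the decay of a resolvent in terms of the spectrum alone is familiar for band matrices [DMS].

### Tools

We use the formula for the resolvent kernel of a Sturm–Liouville operator [T, Chapter 9], the maximum principle, Harnack's monotone convergence theorem, removability of isolated singularities of bounded harmonic functions, and four further textbook facts [AG, R].

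- **Poisson representation.** A nonnegative harmonic function on $\operatorname{Re}k>0$ has the form $c\operatorname{Re}k+\int_{\mathbb R}\operatorname{Re}\frac1{k-it}\,d\nu(t)$, where $c\ge0$, $\nu\ge0$ and $\int(1+t^2)^{-1}d\nu<\infty$.
- **Phragmén–Lindelöf.** Let $\Phi$ be holomorphic and of exponential type on a closed quadrant, or holomorphic and bounded on a closed half-plane. Then any bound for $|\Phi|$ on the boundary holds throughout.
- **Greenian domains.** A domain that carries a nonconstant positive harmonic function is Greenian.
- **Barriers.** A boundary point $\zeta$ of a Greenian open set, possibly $\zeta=\infty$, is regular if and only if it has a *barrier*: a positive superharmonic function, defined on the part of the set near $\zeta$, that tends to $0$ at $\zeta$. An exterior disc touching $\zeta$ suffices. Perron solutions with continuous data attain their boundary values at regular points.

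### Normalization

Adding a constant $c$ to $V$ translates $E$ and $A$ by $c$. In the sectors of Theorem 1,

$$
\sqrt{c-z}=\sqrt{-z}+\frac{c}{2\sqrt{-z}}+O(|z|^{-3/2}).
$$

So the theorem is invariant under this change, with $a_E$ replaced by $a_E+c$. We therefore assume

$$
S:=\sigma(L)\subset[1,\infty).
$$

## 2. A matrix element of the resolvent

For $x\ge0$ define

$$
F_x(z)=\big\langle \chi_{[x+1,x+2]},\,(L-z)^{-1}\chi_{[0,1]}\big\rangle .
$$

**Lemma 3.**

**(a)** *$F_x$ is holomorphic on $\mathbb C\setminus S$, and $|F_x(z)|\le1/\operatorname{dist}(z,S)$.*

**(b)** *For each fixed $x$, we have $F_x(-k^2)=O(e^{-kx})$ as $k\to+\infty$.*

**(c)** *For each sufficiently large real $k$,*

$$
\liminf_{x\to\infty}\frac{-\log|F_x(-k^2)|}{x}\le k+\frac A{2k}.
$$

*Proof.* Part (a) holds because $L$ is self-adjoint.

Put $B=2C+1$ and let $k>B^2$. For real continuous $y$ on $[0,\infty)$ with $\|y\|_\infty\le B$, set

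$$
(Ty)(x)=\int_x^\infty e^{-2k(t-x)}\big(V(t)-y(t)^2\big)\,dt .
$$

Then

$$
\|Ty\|_\infty\le \frac{C}{1-e^{-2k}}+\frac{B^2}{2k}\le B,
\qquad
\|Ty-T\tilde y\|_\infty\le\frac Bk\|y-\tilde y\|_\infty .
$$

So $T$ has a fixed point $y$. It is locally absolutely continuous and satisfies

$$
y'=2ky+y^2-V,\qquad |y|\le B. \tag{1}
$$

By (1), the function

$$
\psi(x)=\exp\Big(-kx-\int_0^xy\Big)
$$

solves $-\psi''+V\psi=-k^2\psi$. It is square integrable because $k>B$. The function $u(x)=\psi(x)\int_0^x\psi^{-2}$ solves the same equation, with $u(0)=0$ and $u'\psi-u\psi'=1$. Hence the kernel of $(L+k^2)^{-1}$ is $u(s)\psi(t)$ for $s\le t$, and

$$
F_x(-k^2)=\int_0^1u(s)\,ds\int_1^2\psi(x+t)\,dt>0 .
$$

For $1\le t\le2$ we have $\psi(x+t)=\psi(x)\psi(t)e^{\theta}$, where $|\theta|=\big|\int_0^ty-\int_x^{x+t}y\big|\le4B$. Therefore

$$
\Big|\log\frac{F_x(-k^2)}{F_0(-k^2)}+kx+\int_0^xy\,\Big|\le4B. \tag{2}
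$$

By (a), $F_0(-k^2)\le1$. Thus (2) gives $F_x(-k^2)\le e^{B(x+4)}e^{-kx}$, which proves (b).

Integrating (1) and discarding the square gives

$$
2k\int_0^xy=\int_0^xV-\int_0^xy^2+y(x)-y(0)\le\int_0^xV+2B .
$$

Together with (2), this proves (c). ∎

From now on we use only Lemma 3, the inclusion $S\subset[1,\infty)$, and the fact that the points of $S\setminus E$ are isolated in $S$.

## 3. The harmonic majorant

Let $M_0(z)=\operatorname{Re}\sqrt{-z}$, so that $M_0(-k^2)=|\operatorname{Re}k|$. This function is continuous and nonnegative, vanishes on $[0,\infty)$, and is harmonic elsewhere. Hence it is subharmonic on $\mathbb C$.

The bounded open sets

$$
D_n=\{z:\ |z|<n,\ \operatorname{dist}(z,S)>n^{-2}\},\qquad n\ge1,
$$

increase to $\mathbb C\setminus S$ and have an exterior disc at each boundary point. Let $M_n$ be the continuous function on $\mathbb C$ that is harmonic in $D_n$ and equals $M_0$ outside $D_n$.

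The maximum principle gives $M_n\ge M_0$. So $M_n$ satisfies the sub-mean inequality at points outside $D_n$, and is therefore subharmonic on $\mathbb C$. The maximum principle in $D_{n+1}$ then gives $M_n\le M_{n+1}$. Note also that $M_n=0$ on $S$ and $M_n(\bar z)=M_n(z)$. Define

$$
M=\lim_{n\to\infty}M_n\qquad\text{on }\mathbb C\setminus S .
$$

**Lemma 4.** *The function $M$ is positive and harmonic on $\mathbb C\setminus S$, and for all large real $k$,*

$$
k\le M(-k^2)\le k+\frac A{2k}. \tag{3}
$$

*Proof.* Fix $n\ge1$ and $x>0$. We claim that

$$
\log|F_x|+xM_0\le2\log n+\frac xn\qquad\text{on }\overline{D_n}. \tag{4}
$$

At points where $M_0\le1/n$, this follows at once from Lemma 3(a).

The other points have the form $-k^2$ with $\operatorname{Re}k>1/n$. For $\operatorname{Re}k\ge1/n$ and $t\ge0$,

$$
|k^2+t|=|k+i\sqrt t|\,|k-i\sqrt t|\ge n^{-2},
$$

so $|F_x(-k^2)|\le n^2$ by Lemma 3(a). Thus

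$$
\Phi(k)=e^{x(k-1/n)}F_x(-k^2)
$$

is holomorphic and of exponential type on the half-plane $\operatorname{Re}k\ge1/n$, with $|\Phi|\le n^2$ on the boundary line. By Lemma 3(b), $\Phi$ is also bounded on the ray $[1/n,\infty)$. Phragmén–Lindelöf in the two quadrants shows that $\Phi$ is bounded. Phragmén–Lindelöf in the half-plane then gives $|\Phi|\le n^2$. This proves (4).

The function $\log|F_x|+xM_n$ is subharmonic in $D_n$, and $M_n=M_0$ on $\partial D_n$. By the maximum principle, (4) remains true with $M_n$ in place of $M_0$. Divide by $x$, let $x\to\infty$, and then let $n\to\infty$. We obtain

$$
M(z)\le\liminf_{x\to\infty}\frac{-\log|F_x(z)|}{x},\qquad z\in\mathbb C\setminus S .
$$

Lemma 3(c) and $M\ge M_0$ now give (3). In particular, $M$ is finite somewhere on the connected set $\mathbb C\setminus S$. So it is harmonic by Harnack's theorem, and positive by the minimum principle. ∎

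## 4. Proof of Theorem 1

**Step 1: the expansion.** The function $q(k)=M(-k^2)-\operatorname{Re}k$ is nonnegative and harmonic for $\operatorname{Re}k>0$. By (3), $kq(k)\le A/2$ for large real $k$. Its Poisson representation therefore has no linear term:

$$
M(-k^2)=\operatorname{Re}\Big(k+\int_{\mathbb R}\frac{d\nu(t)}{k-it}\Big),\qquad\operatorname{Re}k>0. \tag{5}
$$

By monotone convergence,

$$
a:=2\nu(\mathbb R)=\lim_{k\to+\infty}\int\frac{2k^2\,d\nu(t)}{k^2+t^2}=\lim_{k\to+\infty}2kq(k)\le A .
$$

If $\arg z\in[\delta,2\pi-\delta]$ and $k=\sqrt{-z}$, then $|k-it|\ge\operatorname{Re}k\ge|k|\sin(\delta/2)$. By dominated convergence, $\int\frac{k}{k-it}\,d\nu(t)\to a/2$ as $z\to\infty$ in this sector. Hence, in the sector,

$$
M(z)=\operatorname{Re}\Big(\sqrt{-z}+\frac a{2\sqrt{-z}}\Big)+o\big(|z|^{-1/2}\big). \tag{6}
$$

**Step 2: bounds up to the real axis.** By (5) and the symmetry $M_n(\bar z)=M_n(z)$,

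$$
M_n(-w^2)\le|\operatorname{Re}w|+\int\frac{d\nu(t)}{|w-it|}\qquad\text{whenever }\operatorname{Re}w\ne0 .
$$

The left side is subharmonic in $w$ on all of $\mathbb C$. Averaging over the disc of radius $r$ about any $k\in\mathbb C$ gives

$$
M_n(-k^2)\le|\operatorname{Re}k|+r+\int m_r(k-it)\,d\nu(t),
$$

where $m_r(k)$ is the area mean of $1/|w|$ over $|w-k|<r$.

We have $m_r\le2/r$, and $m_r(k)\to0$ as $k\to\infty$. So the last integral is at most $a/r$, and it tends to $0$ as $k\to\infty$ by dominated convergence. Taking first $r=1$, and then $r$ arbitrarily small, we get

$$
M_n\le M_0+1+a\quad\text{on }\mathbb C,\text{ for all }n, \tag{7}
$$

$$
M(z)-M_0(z)\to0\quad\text{as }z\to\infty\text{ in }\mathbb C\setminus S. \tag{8}
$$

By (7), $M$ is bounded on bounded sets. It therefore extends harmonically across the isolated points that form $S\setminus E$. The extension, still denoted by $M$, is positive on $\Omega$. By continuity, (8) and the bounds $M_0\le M\le M_0+1+a$ hold in $\Omega$.

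**Step 3: $\Omega$ is Greenian and $\infty$ is regular.** The function $M$ is positive, harmonic and nonconstant, so $\Omega$ is Greenian.

The function $M-M_0$ is nonnegative and superharmonic on $\Omega$. At $0\in\Omega$ it equals $M(0)>0$, so it is positive throughout $\Omega$. By (8), it is a barrier at $\infty$.

**Step 4: $M$ is the Martin function.** It remains to show that $M$ tends to $0$ at each regular point $\zeta\in E$. Let

$$
U=\{z:|z-\zeta|<1\}\setminus S .
$$

A barrier for $\Omega$ at $\zeta$ restricts to one for $U$, so $\zeta$ is regular for $U$.

By (7), there is a constant $K$ with $M_n\le K$ on $|z-\zeta|=1$ for all $n$. Since $M_n=0$ on $S$, we have $M_n(z)\le K|z-\zeta|$ on $\partial U$. Let $h$ be the Perron solution on $U$ with boundary data $K|z-\zeta|$. Each $M_n$ is continuous and subharmonic, so $M_n\le h$ on $U$. Hence

$$
0\le M(z)\le h(z)\to0\qquad\text{as }z\to\zeta\text{ in }U .
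$$

Near $\zeta$, the set $U$ is dense in $\Omega$, so $M(z)\to0$ as $z\to\zeta$ in $\Omega$.

Thus $M$ is the Martin function. By (3), it satisfies the Akhiezer–Levin condition with the required normalization. Formula (6) is the required expansion, with $a_E=a\le A$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

After adding a constant, assume $1\le V\le A$. Let $H=-\Delta+V$, $S=\sigma(H)\subset[1,\infty)$ and $Q=[0,1]^d$. Define

$$
F_x(z)=\big\langle\chi_{Q+(x+2)e_1},\,(H-z)^{-1}\chi_Q\big\rangle .
$$

It suffices to verify (a)–(c) of Lemma 3, since Sections 3 and 4 then apply unchanged. Part (a) is immediate.

For $f\ge0$, the Trotter product formula gives $e^{-\tau A}e^{\tau\Delta}f\le e^{-\tau H}f\le e^{\tau\Delta}f$ almost everywhere. Integrating against $e^{-k^2\tau}d\tau$ gives

$$
(-\Delta+k^2+A)^{-1}f\le(H+k^2)^{-1}f\le(-\Delta+k^2)^{-1}f .
$$

The convolution kernel of $(-\Delta+k^2)^{-1}$ is $k^{d-2}g(k|w|)$, where $g(r)\sim c_d\,r^{-(d-1)/2}e^{-r}$ as $r\to\infty$, with $c_d>0$. Distances between points of the two cubes lie in $[x+1,\,x+2+\sqrt d]$. The upper bound therefore gives (b). The lower bound gives

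$$
\limsup_{x\to\infty}\frac{-\log F_x(-k^2)}x\le\sqrt{k^2+A}\le k+\frac A{2k},
$$

which implies (c). ∎

## Appendix. Uniqueness of the Martin function

This appendix shows that even the definition of $M_E$ requires no Martin theory. It uses two more textbook facts [R]. First, the irregular boundary points form a polar set (Kellogg's theorem). Second, for a bounded harmonic function on a bounded open set, a polar subset of the boundary may be ignored in the maximum principle.

Keep the normalization $S\subset[1,\infty)$. Let $N\ge0$ be harmonic on $\Omega$, bounded on bounded sets, and tend to $0$ at the regular points of $E$. We show that $N$ is a multiple of $M$.

Let $c$ be the linear coefficient in the Poisson representation of $N(-k^2)$. Then $N\ge cM_0$, so $N\ge cM_n$ on $D_n$, and so $N\ge cM$. The function $W=N-cM$ has the same properties as $N$, and in addition $W(-R)=o(\sqrt R)$ as $R\to+\infty$.

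On any disc, the maximum principle bounds $W$ by the Poisson integral of its values on the boundary circle. Thus $W$ satisfies the sub-mean inequality on every disc centred in $\Omega$. For $z\in\Omega$ with $|z|=R$, this gives

$$
W(z)\le\frac1{\pi R^2}\int_{|w|<2R}W(w)\,d^2w\le c_0\,W(-R), \tag{9}
$$

with an absolute constant $c_0$.

The second inequality in (9) holds for every nonnegative harmonic function on $\mathbb C\setminus[0,\infty)$. To see this, scale to $R=1$, substitute $w=-k^2$, and use the Poisson representation. The kernels $\operatorname{Re}k$ and $(1+t^2)\operatorname{Re}\frac1{k-it}$ equal $1$ at $k=1$. Their integrals over the half-disc $|k|<\sqrt2$, $\operatorname{Re}k>0$ are bounded uniformly in $t$, because the second kernel is at most $10/|k-it|$ there for $|t|\le3$, and at most $6$ for $|t|\ge3$.

Now consider the harmonic function

$$
b_R(z)=\frac{2M(z)}{\sqrt R}+\frac{\operatorname{Re}z}R .
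$$

It is nonnegative near $E$. On $|z|=R$ we have

$$
2\sqrt R\,M(z)\ge2M_0(z)^2=R-\operatorname{Re}z,
$$

so $b_R\ge1$ there. By (9) and the maximum principle, $W\le c_0W(-R)\,b_R$ on $\Omega\cap\{|z|<R\}$. At each fixed point the right side tends to $0$ as $R\to\infty$. Hence $W=0$ and $N=cM$. ∎
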